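\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\A}{\mathfrak A}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Or}{\mathrm O}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
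\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}

\begin{document}

\title{Harmonic maps into compact Lie groups without integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{harmonic map, uniton, Weierstrass representation, Monge problem}
\subjclass[2020]{53C43, 58E20}

\begin{abstract}
We parametrize the extended solutions of harmonic maps of finite uniton number from any Riemann surface to $\Or(n)$, globally and bijectively, by free meromorphic functions and, in degenerate cases, finitely many constants. The formulae use only algebra and differentiation. The same holds for every compact semisimple group with no factor $G_2$, $F_4$ or $E_8$, and this is sharp: for those three groups the generic solution is given by one integration, and no formula without integration exists, even locally.
\end{abstract}

\maketitle

\section{Introduction}

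A map between Riemannian manifolds is \emph{harmonic} if it is a critical point of the energy. For maps from a Riemann surface $M$ to a compact Lie group, the equations form an integrable system. The solutions of \emph{finite uniton number}, which include all harmonic two-spheres, come from meromorphic data subject to ordinary differential equations. It is natural to ask whether these equations can be solved by formulae containing arbitrary functions and their derivatives, but no integrals.

M.J.~Ferreira, B.A.~Sim\~oes and J.C.~Wood \cite[Theorem 3.8]{FSW} found such formulae for $\Or(n)$, and showed that they give all solutions \emph{locally}. Their algorithm is in general neither injective nor globally surjective \cite[\S 4.8(c)]{FSW}. They obtained global parametrizations for $n\le 6$ and for the $S^1$-invariant solutions of type $(1,\dots,1)$, and remarked that it seemed hard to extend their method to other groups. We remove the restrictions for $\Or(n)$ and determine exactly which groups admit such formulae.

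(i) \emph{Groups with no factor $G_2$, $F_4$ or $E_8$.} For every $M$ and every type, we give a global algebraic bijection between all solutions, including the degenerate ones, and free meromorphic functions on $M$ together with finitely many constants (Theorem \ref{th:main}). Generically there are no constants. This covers $\Or(n)$ and $\mathrm{Sp}(n)$ for all $n$, as well as $E_6$ and $E_7$.

(ii) \emph{The groups $G_2$, $F_4$ and $E_8$.} The generic solution of each type is given by free data and a single integration (Theorem \ref{th:one}). This integration cannot be avoided: no finite collection of smooth formulae in arbitrary holomorphic functions, their derivatives and finitely many constants gives the generic harmonic two-sphere of maximal uniton number, even locally (Theorem \ref{th:no}).

The subject goes back to K.~Uhlenbeck \cite{Uh}, who introduced extended solutions and unitons, and to G.~Segal \cite{Se}, who described them in the Grassmannian model. Formulae with free data for the unitary group are in \cite{FSW0,SW}. For a general group, F.E.~Burstall and M.A.~Guest \cite{BG} reduced the problem to a sequence of integrations. After \cite{FSW}, J.~Oliver \cite{Ol} parametrized solutions for the symplectic group in low dimensions and some further special cases. Factorizations for $G_2$ were found by N.~Correia and R.~Pacheco \cite{CP}. The groups in (i) are those for which F.E.~Burstall and J.H.~Rawnsley \cite{BR} proved their factorization theorem.

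Our proof of (i) develops the idea of `adding a border' from \cite{FSW}. A border is an abelian ideal, so that its entries satisfy a linear system. We solve that system by the normal form of P.~Brunovsk\'y \cite{Br}, which was treated over differential fields by M.~Fliess \cite{Fl}. The parameters can then be read off from the solution without integration; in control theory this property is called \emph{flatness} \cite{FLMR}. The model for (ii) is the theorem of D.~Hilbert \cite{Hi} and \'E.~Cartan \cite{Ca} that $\zeta'=(\mu'')^2$ has no general solution free of integrals. For $G_2$, the rigidity that we establish in \S\ref{subsec:rigid} is essentially theirs, see also \cite{MR}. Like them, and like the `ruled manifold' criterion of \cite{Ro,Sl}, we study the dependence of a formula on the highest derivative that it contains. We extract from this a condition on brackets of all orders, which is strong enough to deal with $F_4$ and $E_8$.

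For $F_4$ and $E_8$, some types of lower uniton number need no integration (Remark \ref{rem:types}); we do not classify those types completely.

\section{Preliminaries}

\subsection{Extended solutions and the Grassmannian model}\label{subsec:ext}
Let $M$ be a connected Riemann surface, compact or not, and let $G$ be a compact connected semisimple Lie group with trivial centre. We write $\g$ for its \emph{complexified} Lie algebra, put $\delta=\dim\g$, and let $G$ and its loops act on $\g$ by the adjoint representation. An \emph{extended solution associated to} a harmonic map $\varphi:M\to G$ is a smooth map $\Phi$ from $M$ to the based loop group $\Omega G$ with
\begin{equation}\label{ext}
\Phi^{-1}\Phi_z=\tfrac12(1-\la^{-1})\,\varphi^{-1}\varphi_z\qquad(\la\in S^1).
\end{equation}
Then $\varphi$ is a left translate of $\Phi|_{\la=-1}$. If $\Phi$ can be chosen to be a Laurent polynomial in $\la$, then $\varphi$ has \emph{finite uniton number}.

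Let $\HH_+\subset L^2(S^1,\g)$ be the Hardy space. For an algebraic loop $\Psi$ in $G^{\C}$ there is a unique $[\Psi]\in\Omega G$ with $[\Psi]\HH_+=\Psi\HH_+$. If $W=\Psi\HH_+$ and the columns of $B(\la)$ form a basis of $W\ominus\la W$, then $[\Psi]=B(\la)B(1)^{-1}$, see \cite[Chapter 8]{PS}. So $[\Psi]$ depends smoothly on $W$, and is rational in the coefficients of $\Psi$ and their conjugates. It can also be computed as a product of unitons \cite{SW}.

\subsection{The normal form of Burstall and Guest}\label{subsec:BG}
Let $\al_1,\dots,\al_l$ be simple roots of $\g$. A \emph{canonical element} $\xi$ corresponds to a set of simple roots, its \emph{support}. The \emph{degree} of a root is the sum of its coefficients on the support. This gives a grading $\g=\bigoplus_{|k|\le r}\g_k$, where $r=r(\xi)$ is the largest degree, and $\g_{k+1}=[\g_1,\g_k]$ for $k\ge1$. Let $\ga_\xi\in\Omega G$ act on $\g_k$ as $\la^k$. Put
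\[
\n=\bigoplus_{k\ge1}\g_k,\qquad \fa=\bigoplus_{0\le i<k}\la^i\g_k,\qquad \A_\xi=\exp\fa,\qquad p=\dim\n,\qquad p_1=\dim\g_1 .
\]
We grade the nilpotent Lie algebra $\fa$ by giving $\la^i\g_k$ the degree $k-i$. Then $\fa_1=\bigoplus_k\la^{k-1}\g_k$ has dimension $p$, and it generates $\fa$ because $\fa_{d+1}=[\g_1,\fa_d]$. Let $\Sol_\xi$ be the set of meromorphic maps $A:M\to\A_\xi$ such that
\begin{equation}\label{sol}
A^{-1}A_z\ \text{ has values in }\ \fa_1 .
\end{equation}
We call these the \emph{solutions of type $\xi$}. The \emph{$S^1$-invariant} ones are those which do not depend on $\la$. We use the following results of \cite[Proposition 2.7, Theorem 4.5 and p.~560]{BG}.

\begin{theorem}[Burstall and Guest]\label{th:BG}
The map $A\mapsto A\ga_\xi\HH_+$ is injective on $\A_\xi$. For $A\in\Sol_\xi$, the map $\Phi=[A\ga_\xi]$ extends over the poles of $A$ to an extended solution. Every harmonic map $M\to G$ of finite uniton number has an associated extended solution of this form, for some canonical element $\xi$.
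\end{theorem}

The image $X_\xi$ of $\A_\xi$ is an orbit of an algebraic group, so it is a locally closed submanifold of a finite-dimensional Grassmannian. The set $\Sol_\xi$ depends only on $\g$ and $\xi$. For $\g=\mathfrak o(n,\C)$ it is the set $\Sol^{\R}_\xi$ of \cite{FSW}, which gives all harmonic maps $M\to\Or(n)$ of finite uniton number by \cite[Proposition 3.4]{FSW}.

\subsection{Horizontal curves}
Fix a non-constant meromorphic function $t$ on $M$ and write $'$ for $d/dt$. Then the field $K=\M(M)$ of meromorphic functions is a differential field with constants $\C$. We write $V_K=V\otimes_{\C}K$.

A \emph{Carnot algebra} is a finite-dimensional complex Lie algebra $\fb=\bigoplus_{d\ge1}\fb_d$ which is graded and generated by $\fb_1$. An element $B$ of the group $\exp\fb_K$ is a \emph{horizontal curve} if $B^{-1}B'\in(\fb_1)_K$. Its \emph{coordinates} are those of $\log B$. Thus $\Sol_\xi$ is the set of horizontal curves for $\fa$, and the $S^1$-invariant solutions are the horizontal curves for $\n$.

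A \emph{differential polynomial} in some functions is a polynomial with constant coefficients in those functions and their derivatives. A \emph{differential rational} expression is a quotient of two of these. A set of horizontal curves is \emph{generic} if it is defined by $P(B)\not\equiv0$, where $P$ is a differential polynomial in the coordinates which does not vanish on every local horizontal curve. Generic subsets of $K^p$ are defined in the same way.

\section{Groups with no factor $G_2$, $F_4$ or $E_8$}

\subsection{A linear problem}
In this subsection $K$ may be any differential field with constants $\C$. Let $V$ be a finite-dimensional complex vector space with a fixed basis, and let $F\subset V_K$ be a $K$-subspace of dimension $m$. We solve $v'\in F+b$ for $v\in V_K$, where $b\in V_K$ is given. Let $U\subset V^*$ be the space of \emph{constant} linear forms which vanish on $F$. We call $F$ \emph{full} if $U=0$. The following is a version of Brunovsk\'y's normal form \cite{Br,Fl}.

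\begin{lemma}\label{lem:linear}
There are $\ell_1,\dots,\ell_m\in V_K^*$ and integers $\kappa_i\ge1$ such that the derivatives $\ell_i^{(j)}$ $(0\le j<\kappa_i)$, together with a basis of $U$, form a basis of $V_K^*$, and such that omitting the $\ell_i^{(\kappa_i-1)}$ leaves a basis of the annihilator $F^\perp$. Consequently:
\begin{enumerate}
\item[(i)] the map $v\mapsto(\ell_1(v),\dots,\ell_m(v),v|_U)$ is a bijection from the solutions of $v'\in F$ to $K^m\times U^*$;
\item[(ii)] if $F$ is full, the map $v\mapsto(\ell_1(v),\dots,\ell_m(v))$ is a bijection from the solutions of $v'\in F+b$ to $K^m$.
\end{enumerate}
The forms $\ell_i$ and the inverse maps are found by a bounded number of differentiations, field operations and tests for zero.
\end{lemma}

\begin{proof}
Put $L_0=V_K^*$, $L_1=F^\perp$ and $L_{k+1}=\{\ell\in L_k:\ell'\in L_k\}$ for $k\ge1$. These are $K$-subspaces, and differentiation induces injective $K$-linear maps
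\[
L_{k+1}/L_{k+2}\longrightarrow L_k/L_{k+1}\qquad(k\ge0).
\]
The sequence stabilizes at the largest subspace of $F^\perp$ closed under differentiation. The reduced echelon basis of such a subspace is constant, since the derivative of a basis vector vanishes in every pivot position. So the limit is $U_K$.

We choose bases of the quotients $L_k/L_{k+1}$ by downward induction on $k$. Differentiate the representatives already chosen for $L_{k+1}/L_{k+2}$, and complete them to a basis of $L_k/L_{k+1}$ by new forms $\ell_i\in L_k$; for these put $\kappa_i=k+1$. To make the choice definite, take the first members of the reduced echelon basis of $L_k$ that will do. Each $\ell_i$ contributes exactly one element, namely $\ell_i^{(\kappa_i-1)}$, to the basis of $L_0/L_1$. So there are $m$ of them, and the first assertion follows.

Now $v'\in F+b$ if and only if $v'-b$ is annihilated by our basis of $F^\perp$. This says that $u(v)'=u(b)$ for $u\in U$, and that
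\begin{equation}\label{rec}
\ell_i^{(j+1)}(v)=\bigl(\ell_i^{(j)}(v)\bigr)'-\ell_i^{(j)}(b)\qquad(0\le j<\kappa_i-1).
\end{equation}
So the functions $\mu_i=\ell_i(v)$ are arbitrary, and they determine all the $\ell_i^{(j)}(v)$. In case (i), the remaining condition is that $v|_U$ be constant; in case (ii) there is none. In both cases we recover $v$ from its values on a basis of $V_K^*$.
\end{proof}

\subsection{Adding an abelian ideal}
Let $V$ be a graded abelian ideal of a Carnot algebra $\fb$, and put $\fc=\fb/V$. The group $\exp\fc$ acts on $V$ by $\Ad$. Choose a graded linear section $\sigma:\fc\to\fb$, and for $C\in\exp\fc_K$ put $\hat C=\exp\sigma(\log C)$. Every $B\in\exp\fb_K$ is uniquely of the form $\exp(v)\hat C$ with $v\in V_K$. Define $b\in V_K$ by
\[
\hat C^{-1}\hat C'=\sigma(C^{-1}C')-\Ad(C)^{-1}b .
\]
It is a differential polynomial in the coordinates of $C$, and it is zero if $\sigma$ is a homomorphism.

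\begin{lemma}\label{lem:step}
The curve $B=\exp(v)\hat C$ is horizontal if and only if $C$ is horizontal and
\begin{equation}\label{step}
v'\in F+b,\qquad\text{where }F=\Ad(C)(V_1)_K .
\end{equation}
\end{lemma}

\begin{proof}
As $V$ is abelian, $B^{-1}B'=\sigma(C^{-1}C')+\Ad(C)^{-1}(v'-b)$. Also $\fb_1=\sigma(\fc_1)\oplus V_1$.
\end{proof}

A \emph{tower} for $\fb$ is a sequence of graded surjections $\fb=\fb^s\to\dots\to\fb^0=0$ such that the kernel $V^j$ of $\fb^j\to\fb^{j-1}$ is abelian and is generated, as an ideal, by its part $V^j_1$ of degree one. The tower is \emph{split} if each surjection has a section which is a graded homomorphism. In the split case the condition on $V^j_1$ is automatic: if $I$ is the ideal that it generates, then $\fb^{j-1}+I$ is a subalgebra containing $\fb^j_1$, so that $I=V^j$.

\begin{proposition}\label{prop:alg}
Let $\fb$ be a Carnot algebra with a tower, and let $e=\dim\fb_1$.
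\begin{enumerate}
\item[(i)] There is a bijection $h$ from a generic subset of $K^e$ to a generic set of horizontal curves, such that $h$ and $h^{-1}$ are differential rational.
\item[(ii)] Suppose that the tower is split. Then $h$ extends to all of $K^e$, and there are sets $\E(\mu)\subset\exp\fb$ of constants such that every horizontal curve is $E\,h(\mu)$ for a unique $\mu\in K^e$ and a unique $E\in\E(\mu)$. The set $K^e$ is a finite union of strata, each defined by differential polynomial equations and inequations. On each stratum, $h$ is differential rational and $\E(\mu)$ is a fixed set, polynomially parametrized by a vector space. On the generic subset of {\rm(i)}, $\E(\mu)=\{1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We first work over the field of rational functions in $e$ indeterminates $\mu_i$ and all their derivatives. We construct, by induction on $j$, a horizontal curve for $\fb^j$ whose coordinates are algebraically independent over $\C$. It uses $\dim\fb^j_1$ of the indeterminates.

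Let $C$ be the curve for $\fb^{j-1}$, and write $V=V^j$. Suppose that a constant form $u$ vanishes on $F=\Ad(C)(V_1)_K$. By algebraic independence, $u$ vanishes on $\Ad(c)V_1$ for every $c\in\exp\fb^{j-1}$. These subspaces span the ideal generated by $V_1$, which is $V$. So $F$ is full. By Lemma \ref{lem:linear}(ii), there is a unique solution $v$ of \eqref{step} for which the $\ell_i(v)$ are the next $\dim V_1$ indeterminates $\mu_i$. By \eqref{rec}, $v$ is obtained from the $\mu_i^{(k)}$ $(k<\kappa_i)$ by an invertible affine map whose coefficients involve only earlier indeterminates. So the coordinates of $\exp(v)\hat C$ are algebraically independent, which completes the induction.

At each step, this calculation tests or inverts finitely many non-zero quantities. They are differential rational in the coordinates of $C$, and hence also in the earlier $\mu_i$. Now let $K=\M(M)$, and require step by step that these quantities be non-zero. Clearing denominators, we obtain a condition $\Delta(\mu)\not\equiv0$ on the data and an equivalent condition $P(B)\not\equiv0$ on the curve. Under this condition the calculation specializes: the quantities which vanished still vanish, and the others do not. Lemmas \ref{lem:linear}(ii) and \ref{lem:step} then show, by induction on $j$, that the formulae give a bijection between the two sets, with inverse $\mu_i=\ell_i(v)$. Both sets are generic, since the non-zero differential polynomial $\Delta$ is non-zero on suitable polynomials in $t$.

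(ii) Regard $\fb^{j-1}$ as a subalgebra of $\fb^j$, so that $b=0$. Suppose that $h(\nu)$ and $\E(\nu)$ have been constructed for $\fb^{j-1}$ and all data $\nu$. Put $C=h(\nu)$ and apply Lemma \ref{lem:linear} to $F=\Ad(C)(V_1)_K$. This has dimension $m=\dim V_1$, whether or not it is full. For $\mu\in K^m$, let $w$ be the solution of $w'\in F$ with $\ell_i(w)=\mu_i$ and $w|_U=0$. Let $Y\subset V$ be spanned by the basis vectors in the pivot positions of the echelon basis of $U$, so that $Y$ maps isomorphically onto $U^*$. By Lemma \ref{lem:linear}(i), every solution of $v'\in F$ is $c+w$ for a unique constant $c\in Y$ and a unique $\mu$. Define
\[
h(\nu,\mu)=\exp(w)\,C,\qquad \E(\nu,\mu)=\E(\nu)\exp Y .
\]
A horizontal curve $B$ for $\fb^j$ projects to $E\,h(\nu)$ for a unique $\nu$ and a unique $E\in\E(\nu)$. Then $E^{-1}B$ is horizontal and projects to $C$. By Lemma \ref{lem:step}, it equals $\exp(c)\,h(\nu,\mu)$ for unique $c$ and $\mu$, as required.

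The whole algorithm consists of a bounded number of differentiations, field operations and tests for zero. The strata are the sets of data on which the tests have given outcomes. These outcomes determine the formula for $h$ and the spaces $Y$. On the generic subset, every $F$ is full, so every $Y$ is zero.
\end{proof}

\subsection{Parametrization of extended solutions}

\begin{theorem}\label{th:main}
Suppose that $\g$ has no simple factor of type $G_2$, $F_4$ or $E_8$. Let $M$ be any Riemann surface and $\xi$ any canonical element. There are a map $h:\M(M)^p\to\Sol_\xi$ and sets $\E(\mu)\subset\A_\xi$ of constant loops with the following properties.
\begin{enumerate}
\item[(i)] Every $A\in\Sol_\xi$ equals $E\,h(\mu)$, on the whole of $M$, for a unique $\mu\in\M(M)^p$ and a unique $E\in\E(\mu)$. Conversely, every such product lies in $\Sol_\xi$.
\item[(ii)] The set $\M(M)^p$ is a finite union of strata defined by differential polynomial equations and inequations. On each stratum, the coordinates of $h(\mu)$ are rational in the $\mu_i$ and their derivatives, and $\E(\mu)$ is a fixed set, polynomially parametrized by a finite-dimensional vector space.
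\item[(iii)] On a generic subset of $\M(M)^p$ we have $\E(\mu)=\{1\}$, and $h$ is a bijection from that subset to a generic subset of $\Sol_\xi$, with differential rational inverse.
\end{enumerate}
The same holds for the $S^1$-invariant solutions, with $p_1$ in place of $p$.
\end{theorem}

\begin{proof}
A connected Dynkin diagram other than $G_2$, $F_4$ and $E_8$ has a node whose coefficient in the highest root is $1$. Deleting that node leaves a diagram which again has no component $G_2$, $F_4$ or $E_8$. So we may number the simple roots in such a way that $\al_j$ has coefficient at most $1$ in every root in the span of $\al_1,\dots,\al_j$.

Let $\fa^j$ be the sum of those spaces $\la^i\g_\beta\subset\fa$ for which the root $\beta$ lies in that span. It is a graded subalgebra. Discarding the other root spaces defines graded homomorphisms $\fa=\fa^l\to\dots\to\fa^0=0$, and the inclusions are sections of these. The kernel of $\fa^j\to\fa^{j-1}$ is given by roots in which $\al_j$ has coefficient $1$. No two of these add up to a root, so the kernel is abelian. Thus $\fa$ has a split tower. Keeping only the terms with $i=0$ gives a split tower for $\n$. Now apply Proposition \ref{prop:alg}.
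\end{proof}

Combining this with \S\ref{subsec:ext} and \S\ref{subsec:BG} gives a global form of \cite[Corollary 3.9]{FSW}.

\begin{corollary}
Let the target be $\Or(n)$, or a group $G$ with no factor $G_2$, $F_4$ or $E_8$. Every harmonic map of finite uniton number on $M$ is given, away from a discrete set, by one of finitely many rational expressions in freely chosen meromorphic functions on $M$, their derivatives, finitely many constants, and the complex conjugates of all these. \qed
\end{corollary}

\begin{remark}
(i) The spaces $L_k$ and $L_{k+1}+L_{k+1}'$ in Lemma \ref{lem:linear} are unchanged if $d/dt$ is multiplied by a function. Hence so are the $\ell_i$, and the map $h$ does not depend on $t$.

(ii) The proof also applies to the subalgebra of $\fa$ in which only even powers of $\la$ occur. This gives the corresponding result for the solutions with $\Phi_\la\Phi_{-1}=\Phi_{-\la}$, which define harmonic maps into inner symmetric spaces.

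(iii) The parameter $\mu_i$ is differentiated $\kappa_i-1$ times in the step which introduces it. For $\Or(n)$ this number is generically at most $n-3$, which is the bound in \cite{FSW}. Indeed, we can take the steps to be the borders, so that $V=\bigoplus_i\la^iR_i$ with $\dim R_i\le n-2$. As in the proof of Proposition \ref{prop:alg}(i), the coefficients of $\la^i$ in the elements of $F$ divisible by $\la^i$ form a full subspace of $(R_i)_K$. So the derivatives of $F$ of order at most $n-3$ span $V_K$, that is, $L_{n-2}=0$. Later steps differentiate $\mu_i$ again, as do the generalized derivatives of \cite{FSW}; we have not tried to minimize the total order.
\end{remark}

\subsection{Examples}
We give the last step for two types of $S^1$-invariant solution, normalizing the bases and the $\ell_i$ as convenient. In both, $g_1$ and $g_2$ are functions found in the earlier steps.

\begin{example}[$\Or(6)$, type $(2,2,2)$]
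The equation is $v_3'=g_1v_1'+g_2v_2'$. If $g_1$ is non-constant, take $\ell_1=(-g_1,-g_2,1)$ and $\ell_2=(0,1,0)$. Then
\[
v_2=\mu_2,\qquad v_1=-(\mu_1'+g_2'\mu_2)/g_1',\qquad v_3=\mu_1+g_1v_1+g_2v_2 ;
\]
compare the modified algorithm of \cite[\S 4.8(c)]{FSW}. If $g_1$ and $g_2$ are both constant, then $\ell_1$ spans $U$. In that case $v_1$ and $v_2$ are free, and $v_3=g_1v_1+g_2v_2+c$ for a constant $c$.
\end{example}

\begin{example}[$\Or(7)$, type $(3,1,3)$]
The equations are $v_2'=g_1v_1'$ and $v_3'=g_2v_1'$. Suppose that $g_1$ is non-constant, and take $t=g_1$. If $g_2''\not\equiv0$, then $F$ is full, with $\ell_1=(g_1g_2'-g_2,\,-g_2',\,1)$ and $\kappa_1=3$. Putting $\mu=\ell_1(v)$, we get
\[
v_1=(\mu'/g_2'')',\qquad v_2=g_1v_1-\mu'/g_2'',\qquad v_3=\mu+g_2v_1-g_2'\mu'/g_2'' .
\]
For $g_2=\frac12g_1^2$ this is the free Weierstrass representation of null curves in $\C^3$.
\end{example}

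\section{The groups $G_2$, $F_4$ and $E_8$}

In this section $\g$ is of type $G_2$, $F_4$ or $E_8$, unless we say otherwise. We number the simple roots as in Bourbaki and write $\theta$ for the highest root. All its coefficients are at least $2$.

\subsection{One integration suffices}

\begin{theorem}\label{th:one}
Let $\xi\ne0$ be a canonical element. There is a differential rational function $Q$ such that a generic subset of $\Sol_\xi$ is in bijection with the set of pairs $(\mu,\zeta)$, where $\mu$ lies in a generic subset of $\M(M)^p$, $\zeta\in\M(M)$, and
\[
\zeta'=Q(\mu).
\]
The bijection is differential rational in both directions.
\end{theorem}

\begin{proof}
There is just one simple root which is not orthogonal to $\theta$, and $\theta$ is the only root in which it has coefficient $2$. Deleting it leaves a diagram of type $A_1$, $C_3$ or $E_7$. Numbering this simple root last, we see that the proof of Theorem \ref{th:main} gives a split tower for $\n/\g_\theta$.

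The space $\g_\theta=\la^0\g_\theta$ is a central ideal of $\fa$. We pass from $\n/\g_\theta$ to $\fa/\g_\theta$ by adding the powers $\la^i$ $(i\ge1)$ one at a time. The kernel $\la^i\bigoplus_{k>i}\g_k$ of such a step is abelian, and is generated by its part $\la^i\g_{i+1}$ of degree one. So $\fa/\g_\theta$ has a tower, and Proposition \ref{prop:alg}(i) applies. Finally, apply Lemma \ref{lem:step} to $V=\g_\theta$. Here $V_1=0$, so \eqref{step} is a single equation $\zeta'=Q(\mu)$.
\end{proof}

\begin{remark}\label{rem:types}
Suppose that, in some root of degree $1$, the coefficient of some $\al_i$ is more than half its coefficient in $\theta$. Then no integration is needed for the generic solution of type $\xi$. Indeed, the root spaces with this property for $\al_i$ span an abelian ideal $I$ of the Borel subalgebra. The ideal $V$ of $\n$ generated by $I\cap\g_1$ is abelian, non-zero and stable under the Borel subalgebra, so it contains $\g_\theta$. Hence $\n/V$ inherits a tower from $\n/\g_\theta$. Adding $V$, and then the powers of $\la$, gives a tower for $\fa$. This applies to the support $\{\al_2\}$ for $G_2$. For $F_4$ it applies to $\{\al_1\}$, $\{\al_2\}$, $\{\al_4\}$, $\{\al_1,\al_2\}$ and $\{\al_1,\al_4\}$.
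\end{remark}

\subsection{Rigid directions}\label{subsec:rigid}
For the moment let $\n$ be any Carnot algebra, and put $N=\exp\n$. Call a non-zero $y\in\n_1$ \emph{rigid} if the only $x\in\n_1$ with
\begin{equation}\label{rigid}
[(\ad y)^ix,(\ad y)^jx]=0\qquad\text{for all }i,j\ge0
\end{equation}
are the multiples of $y$. In particular, these multiples are then the only elements of $\n_1$ which commute with $y$.

Let $J^q=\C\times(\C^m)^{q+1}$ be the space of jets $j^q\mu(z)=(z,\mu(z),\dots,\mu^{(q)}(z))$ of holomorphic maps $\mu$ into $\C^m$. Denote its coordinates by $z$ and $\mu_a^j$, and put
\[
\pa_{a,j}=\pa/\pa\mu_a^j,\qquad D_w=\pa_z+\sum_a\sum_{j<q}\mu_a^{j+1}\pa_{a,j}+\sum_aw_a\pa_{a,q}\qquad(w\in\C^m).
\]
Let $\ga$ be a holomorphic map from a connected open subset of $J^q$ to $N$, and put $\om=\ga^{-1}d\ga$. The curves $\ga\circ j^q\mu$ are horizontal for all $\mu$ if and only if $\om(D_w)$ has values in $\n_1$ for all $w$.

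\begin{proposition}\label{prop:rank}
Suppose that $\om(D_w)$ has values in $\n_1$ for all $w$. Suppose also that one of these values lies in an open subset of $\n_1$ consisting of rigid elements. Then $d\ga$ has rank at most one everywhere.
\end{proposition}

\begin{proof}
By analyticity, it suffices to prove this on some non-empty open set. So we may fix $D=D_w$ and assume that $y=\om(D)$ is rigid everywhere on a polydisc. We use the Maurer--Cartan equation
\begin{equation}\label{MC}
\om([X,Y])=X\om(Y)-Y\om(X)+[\om(X),\om(Y)].
\end{equation}

Fix $a$. Put $X_i=\pa_{a,q-i}$ for $i\le q$, and $X_i=0$ for $i>q$. Then $X_{i+1}=[X_i,D]$. Since $w$ is arbitrary in the hypothesis, $x=\om(X_0)$ has values in $\n_1$. By \eqref{MC} and induction, $\om(X_i)$ has values in $\n_1+\dots+\n_{i+1}$, and its component of degree $i+1$ is $(-\ad y)^ix$. The $X_i$ commute with each other. So the component of degree $i+j+2$ in \eqref{MC}, applied to $X_i$ and $X_j$, gives \eqref{rigid}. Hence $\om(\pa_{a,q})$ is a multiple of $y$, for every $a$. There are now two cases.

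(a) \emph{Some $\om(\pa_{a,q})$ is not identically zero.} Put $X=\pa_{a,q}$. On a smaller open set, $y=f\om(X)$ for a holomorphic function $f$. Then $Y=D-fX$ satisfies $\om(Y)=0$. By \eqref{MC}, if $\om$ maps a vector field into $\n_1$, then it also maps the bracket of that field with $Y$ into $\n_1$. Now
\[
[\pa_{b,j},Y]=\pa_{b,j-1}-(\pa_{b,j}f)X\qquad(j\ge1).
\]
By downward induction on $j$, every $\om(\pa_{b,j})$ lies in $\n_1$. Since $\om(D)$ lies in $\n_1$, so does $\om(\pa_z)$. Thus $\om$ has values in $\n_1$. The component of degree $2$ in \eqref{MC} now shows that the image of $\om$ at each point is commutative. This image contains the rigid element $y$, so it is $\C y$.

(b) \emph{Every $\om(\pa_{a,q})$ vanishes.} If $q=0$, then $\ga$ depends only on $z$ and we are done. Otherwise $\ga$ descends to a polydisc in $J^{q-1}$. There $\om(D_w)$ is a rigid element of $\n_1$ for all $w$ in an open set, namely the range of $\mu^q$. It is affine in $w$, so it lies in $\n_1$ for all $w$. We conclude by induction on $q$.
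\end{proof}

Now let $\xi_0$ be the canonical element whose support contains every simple root. Then $\n$ is the sum of the positive root spaces, graded by height, and $\n_1$ has a basis of simple root vectors $e_i$.

\begin{lemma}\label{lem:rigid}
For $G_2$, $F_4$ and $E_8$, every $y=\sum y_ie_i$ with all $y_i\ne0$ is rigid.
\end{lemma}

\begin{proof}
After rescaling the $e_i$, we may take $y=\sum e_i$. Let $x=\sum x_ie_i\neq0$ satisfy \eqref{rigid}, and let $S$ be the set of nodes $i$ with $x_i\ne0$.

\emph{Suppose first that $S$ contains every node.} We use the equation $[x,[x,y]]=0$. If $i,j,k$ are consecutive nodes of a path in the Dynkin diagram, the component of weight $\al_i+\al_j+\al_k$ gives
\[
x_i(x_j-x_k)-x_k(x_i-x_j)=0,\qquad\text{that is,}\qquad 1/x_i+1/x_k=2/x_j .
\]
So the numbers $1/x_i$ are in arithmetic progression along every path. At the branch node of $E_8$, the three equations force the values at that node and its neighbours to be equal. For $G_2$ and $F_4$, there is a root $2\al_i+\al_j$, and the component of that weight gives $x_i(x_i-x_j)=0$. In every case all the $x_i$ are equal, so $x$ is a multiple of $y$.

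\emph{Suppose now that $S$ is a proper subset.} We shall obtain a contradiction. Let $\mathfrak l$ be the Levi subalgebra given by the nodes outside $S$. Then $y_0=\sum_{i\notin S}e_i$ is a principal nilpotent element of $\mathfrak l$. For $i\in S$, let $U_i$ be the sum of the root spaces in which $\al_i$ has coefficient $1$ and the other nodes of $S$ have coefficient $0$. This is an irreducible $\mathfrak l$-module with lowest weight vector $e_i$. Let $\theta_i$ be its highest weight and $d_i$ the height of $\theta_i-\al_i$. By $\mathfrak{sl}_2$-theory, the polynomial $e_i(\tau)=\exp(\tau\ad y_0)e_i$ has degree $d_i$, and its leading coefficient $f_i$ is a highest weight vector. The tensor product of a highest and a lowest weight vector generates $U_i\otimes U_j$, so
\begin{equation}\label{hl}
[U_i,U_j]\ne0\quad\Longrightarrow\quad[f_i,e_j]\ne0 .
\end{equation}

By \eqref{rigid}, $[\exp(\tau\ad y)x,x]=0$. Consider the terms whose coefficients on $S$ add up to $2$, and separate them according to those coefficients. This gives
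\begin{equation}\label{sym}
[e_i(\tau),e_j]+[e_j(\tau),e_i]=0\qquad(i,j\in S).
\end{equation}
If $S=\{i\}$, then $[U_i,U_i]\ne0$ because $\al_i$ has coefficient at least $2$ in $\theta$. So \eqref{sym} contradicts \eqref{hl}.

Hence $S$ has at least two elements. Let $i\ne j$ in $S$ be joined by a path containing no other node of $S$. Then $[U_i,U_j]\neq0$. By \eqref{hl}, the two terms in \eqref{sym} have leading coefficients of weights $\theta_i+\al_j$ and $\theta_j+\al_i$, and these must agree. Any two nodes of $S$ are joined by a chain of such paths, so $\theta_i-\al_i$ is the same for all $i\in S$.

The simple roots which occur in $\theta_i-\al_i$ are those in the components of the complement of $S$ adjacent to $i$. So each of these components is adjacent to every node of $S$. As the diagram is a tree, there is just one component, and $S$ consists of end nodes. This excludes $G_2$ and leaves the following cases.
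\[
\begin{array}{c|c|cccc}
 & F_4 & \multicolumn{4}{c}{E_8}\\ \hline
S & \{1,4\} & \{1,2\} & \{1,8\} & \{2,8\} & \{1,2,8\}\\
\text{type of }\mathfrak l & B_2 & A_6 & D_6 & A_6 & A_5\\
(\dim U_i) & (5,4) & (7,21) & (32,12) & (35,7) & (6,15,6)\\
(d_i) & (4,3) & (6,10) & (15,10) & (12,6) & (5,8,5)
\end{array}
\]
In none of these are the $d_i$ all equal, which is the desired contradiction.
\end{proof}

\subsection{The integration cannot be avoided}
We state the result for the harmonic maps themselves, so that it does not depend on a choice of normal form.

\begin{definition}
A \emph{free formula} for a compact group $G$ is a smooth map $\Theta$ from an open subset $\Omega$ of $J^q\times\R^k$ to $G$ with the following property. For every holomorphic $\mu$ and every constant $c$, the map $z\mapsto\Theta(j^q\mu(z),c)$ is harmonic and of finite uniton number on each disc where it is defined. The numbers $m$, $q$ and $k$ are arbitrary. We say that $\Theta$ \emph{produces} a harmonic map $\varphi$ if, on some non-empty open set and in some local coordinate, $\varphi$ is a left translate of one of these maps.
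\end{definition}

Thus $\Theta$ may involve complex conjugation, radicals and transcendental functions.

Let $\mathcal P_s$ be the set of solutions $A$ of type $\xi_0$ on $\C$ for which $A^{-1}A_z$ is a polynomial in $z$ of degree less than $s$. It is a finite-dimensional affine space, with coordinates given by $\log A(0)$ and the coefficients of that polynomial. Since $\fa$ is nilpotent, each such $A$ is polynomial in $z$. So it defines a harmonic map $\varphi_A:S^2\to G$. Every $s$-jet at $0$ of a solution is the jet of a member of $\mathcal P_s$. Hence, for large $s$, any given generic set of solutions contains almost every member of $\mathcal P_s$.

\begin{theorem}\label{th:no}
Let $G$ be $G_2$, $F_4$ or $E_8$, and let $\Theta$ be a free formula for $G$. For all large $s$, the set of $A\in\mathcal P_s$ such that $\Theta$ produces $\varphi_A$ has measure zero. In particular, finitely many free formulae cannot produce all harmonic maps $S^2\to G$, nor all those which come from a generic set of solutions of type $\xi_0$.
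\end{theorem}

\begin{proof}
Put $r_0=r(\xi_0)$. Every other canonical element has $r(\xi)<r_0$.

\emph{Step 1: recovering the extended solution from a jet of the harmonic map.} We use the osculating spaces of \cite{APW}. For a harmonic map $\varphi$, put
\[
T=\pa_z+\tfrac12(1-\la^{-1})\ad(\varphi^{-1}\varphi_z).
\]
Let $Z(z)$ be the span of the vectors $(T^j\sigma)(z)$ with $\sigma\in\HH_+$ and $0\le j\le\delta$. Then $\HH_+\subset Z(z)\subset\la^{-\delta}\HH_+$, and $Z(z)/\HH_+$ is spanned by finitely many vectors which depend smoothly on the $\delta$-jet of $\varphi$ at $z$. If $\Phi$ is associated to $\varphi$ and $W=\Phi\HH_+$, then $\pa_z(\Phi\sigma)=\Phi T\sigma$ by \eqref{ext}. So $\Phi Z$ is the span of the derivatives of order at most $\delta$ of sections of $W$. In particular, $Z$ is unchanged by left translation of $\varphi$ or by a change of coordinate.

If $\varphi$ has finite uniton number, take $\Phi=[A\ga_\xi]$ as in Theorem \ref{th:BG}, and put $r=r(\xi)$. Then $W$ has codimension $r\delta$ in the fixed space $\la^{-r}\HH_+$, and that space contains $\Phi Z$. Hence
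\begin{equation}\label{bound}
\dim Z(z)/\HH_+\le r_0\delta .
\end{equation}
If equality holds at $z$, then $\xi=\xi_0$ and $\Phi Z=\la^{-r_0}\HH_+$ at $z$. That is,
\begin{equation}\label{recover}
\Phi(z)^{-1}\HH_+=\la^{r_0}Z(z),
\end{equation}
and this determines $\Phi(z)$.

\emph{Step 2: for large $s$ and almost all $A\in\mathcal P_s$, equality holds in \eqref{bound} for $\varphi_A$ off a finite set.} Let $A_0=A|_{\la=0}$, which is a horizontal curve in $N=\exp\n$. Let $e_{-\theta}$ be a lowest root vector, and put $f=\Ad(A_0)e_{-\theta}$. The section $\la^{-r_0}\Ad(A)e_{-\theta}$ of $W$ has leading coefficient $f$. So, wherever the Wronskian of $f$ is non-zero, $\Phi Z$ maps onto $\la^{-r_0}\HH_+/\la^{1-r_0}\HH_+$. As $\Phi Z$ is closed under multiplication by $\la$ and contains $\la^{r_0}\HH_+$, it is then the whole of $\la^{-r_0}\HH_+$.

The Wronskian is polynomial in $z$ and the coordinates on $\mathcal P_s$. So it suffices to find one polynomial horizontal curve $A_0$ for which the values of $f$ span $\g$. The orbit $\Ad(N)e_{-\theta}$ spans $\g$, and $N$ is generated by $\exp\n_1$. Hence there is a path $[0,1]\to N$ with piecewise constant velocity in $\n_1$ for which the values of $f$ span $\g$. Approximating this velocity in $L^1$ by a polynomial gives the required curve.

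\emph{Step 3: passing from $\Theta$ to a holomorphic map into $N$.} Every jet is realized by a polynomial $\mu$. So $\Theta$ defines a space $Z$ satisfying \eqref{bound} at each point of $J^{q+\delta}\times\R^k$ lying over $\Omega$. The set where equality holds is open, and $Z$ is smooth there. On that set, \eqref{recover} defines a smooth map $\Phi$ such that $\Phi\HH_+$ lies in the closure of $X_{\xi_0}$. Let $\Omega_1$ be the open subset where it lies in $X_{\xi_0}$ itself. There $\Phi=[A\ga_{\xi_0}]$ for a smooth map $A:\Omega_1\to\A_{\xi_0}$. Put $\ga=A|_{\la=0}:\Omega_1\to N$.

By Step 1, the curve $z\mapsto\ga(j^{q+\delta}\mu(z),c)$ is holomorphic and horizontal for every holomorphic $\mu$ and every $c$. Its holomorphy means that the coordinates of $\ga$ are annihilated by all the conjugate vector fields $\overline{D_w}$. These fields and their iterated brackets span all the antiholomorphic directions in $J^{q+\delta}$. So $\ga(\cdot,c)$ is holomorphic for each $c$, and it satisfies the first hypothesis of Proposition \ref{prop:rank}.

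\emph{Step 4: counting dimensions.} Let $x_i:N\to\C$ be the coefficient of $e_i$ in the logarithm. Along a horizontal curve, the velocity is $\sum(dx_i/dz)e_i$. Let $\Omega_2\subset J^{q+\delta+s}\times\R^k$ be the open set of points over $\Omega_1$ at which every $dx_i/dz$ is non-zero. Define a smooth map
\[
I=\Bigl(x_2,\frac{dx_2}{dx_1},\dots,\frac{d^sx_2}{dx_1^s}\Bigr):\Omega_2\to\C^{s+1},
\]
where the derivatives are taken along the curves of Step 3. By Lemma \ref{lem:rigid} and Proposition \ref{prop:rank}, the map $\ga(\cdot,c)$ has rank one near the image of each point of $\Omega_2$. So, locally and for fixed $c$, the coordinate $x_2$ is a function of $x_1$ alone, and hence so is $I$. Therefore $I$ has real rank at most $k+2$. If $2s>k$, then $I(\Omega_2)$ has measure zero by Sard's theorem.

For $A\in\mathcal P_s$, let $I_A(z)$ be the same expression formed from the curve $A_0$. Discarding a null set, we may assume that $A$ is as in Step 2 and that no $x_i$ is constant along $A_0$. If $\Theta$ produces $\varphi_A$, then \eqref{recover} shows that $I_A(z)\in I(\Omega_2)$ for all $z$ in a non-empty open set. So this holds at some $z\in\mathbb Q+\mathrm i\mathbb Q$ with $dx_1/dz\ne0$.

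Fix such a point $z$. The $s+1$ coefficients of the polynomial $x_2\circ A_0$ may be taken among the coordinates on $\mathcal P_s$. When the other coordinates are held fixed, $I_A(z)$ is an invertible linear function of these coefficients. By Fubini's theorem, the set of $A$ with $I_A(z)\in I(\Omega_2)$ has measure zero. Taking the union over the countably many $z$ completes the proof.
\end{proof}

\begin{corollary}
Let $G$ be a compact connected semisimple Lie group with trivial centre. The following are equivalent:
\begin{enumerate}
\item[(i)] for every canonical element $\xi$, finitely many free formulae produce all the harmonic maps $S^2\to G$ which come from some generic set of solutions of type $\xi$;
\item[(ii)] $G$ has no factor $G_2$, $F_4$ or $E_8$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (ii) holds, take $h$ as in Theorem \ref{th:main}(iii). Then $[h(\mu)\ga_\xi]|_{\la=-1}$ is a free formula on the open set of jets where the denominators of $h$ do not vanish, and it produces the required maps. If $G$ has a factor $G_2$, $F_4$ or $E_8$, let $\xi$ be the element $\xi_0$ of that factor. Composing the formulae in (i) with the projection onto the factor would contradict Theorem \ref{th:no}.
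\end{proof}

\end{document}
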